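\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.25cm,right=2.25cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ecc}{\mathsf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Energy drift in Vlasov-Poisson near an attractive point mass]{Order one energy drift in the Vlasov-Poisson equation near an attractive point mass}
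\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that sufficiently eccentric Kepler ellipses are unstable under the self-gravity of an arbitrarily dilute collisionless gas. For the Vlasov-Poisson equation with an attractive point mass we construct smooth, radially symmetric data in a fixed compact set of elliptic orbits, with arbitrarily small mass $\mu$ and arbitrarily small $L^\infty$ norm, for which the largest Kepler energy on the support grows by a fixed amount in time $O(\mu^{-2})$. On hyperbolic orbits, smallness in the same topology is known to keep all energies almost constant forever. The drift is caused by a wave of slowly decreasing frequency, which the gas generates itself. The proof rests on an a priori estimate for individual characteristics that is valid up to times of order $\mu^{-2}$ and uses no derivative of the distribution function.
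\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
A self-gravitating collisionless gas around a unit point mass at the origin is described by
\begin{equation}\label{eq:VP}\tag{VP}
 \partial_tF+\bv\cdot\nabla_\bx F-\Big(\frac{\bx}{|\bx|^3}+\nabla_\bx\phi\Big)\cdot\nabla_\bv F=0,\qquad \Delta_\bx\phi=4\pi\int F\,d\bv,\qquad \lim_{|\bx|\to\infty}\phi=0,
\end{equation}
where $F(t,\bx,\bv)\geq0$ and $\bx,\bv\in\R^3$. We consider radially symmetric solutions, for which the gas exerts no force on the point mass. If the gas is dilute, its particles move approximately on Kepler orbits. These are hyperbolas or ellipses according to the sign of
\begin{equation*}
 H=\frac12|\bv|^2-\frac1{|\bx|}.
\end{equation*}
The first question about the stability of the point mass is whether every particle keeps its Kepler energy $H$, up to an error that vanishes with the size of the data.

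For hyperbolic orbits Kepka and Widmayer \cite{KW} showed that it does. If the data are radial, localized in $\{H>0\}$ and small in $L^\infty$, then all energies are almost constant for all time \cite[Lemma 4.1 and Theorem 1.4]{KW}, and the solution undergoes modified scattering. They point out that for bound orbits stability is known only on finite time intervals. We show that on
\begin{equation*}
 \cE:=\{H<0,\ \ell>0\},\qquad \ell:=|\bx\wedge\bv|^2,
\end{equation*}
the answer is negative, in the same symmetry class and the same topology. Here is a simplified form of our result.

\begin{thm}\label{thm:intro}
There is $\ecc_*<1$ with the following property. Fix a Kepler ellipse with eccentricity in $[\ecc_*,1)$, energy $H_0$ and squared angular momentum $\ell_0$. Then there are a compact set $K\subset\cE$ and constants $c,C>0$ such that, for every sufficiently small $\mu>0$, there exist a global, smooth, radially symmetric solution $F\geq0$ of \eqref{eq:VP} and a time $0<T\leq C\mu^{-2}$ satisfying:
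\begin{enumerate}[(i)]
 \item (Small data) $\supp F(0)\subset K$, $\|F(0)\|_{L^1}\leq\mu$ and $\|F(0)\|_{L^\infty}\leq C\mu^{1/100}$.
 \item (Drift) Along some characteristic on which $F>0$ and $\ell=\ell_0$, we have
 \begin{equation*}
  |H(0)-H_0|\leq C\mu^{1/2},\qquad H(T)\geq H_0+2c.
 \end{equation*}
 \item (Growth of the support) $\displaystyle\max_{\supp F(T)}H\geq\max_{\supp F(0)}H+c$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} below gives the precise version in action-angle variables. We first comment on four aspects of the result.
\begin{enumerate}[(1)]
 \item (Bound and open orbits) Neither $K$ nor $c$ depends on $\mu$. The data therefore tend to zero in every $L^p$ space, $1\leq p\leq\infty$, with any weight that is locally bounded on $\cE$. This includes the elliptic counterparts of the norms in \cite{KW}. The field of the gas tends to zero uniformly in time, and yet it changes the semi-major axis of some of its own particles by a fixed factor.
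 \item (Time scale) The time $\mu^{-2}$ is much longer than the time $\mu^{-1}$ at which nonlinear echoes can appear. It is optimal for the class of gas configurations that we use, see Theorem \ref{thm:main}\,(i).
 \item (Radial symmetry) A radial particle has one degree of freedom. A small, smooth, time-periodic field would confine it between KAM curves. The instability is thus due to the infinitely many degrees of freedom of the gas, which allow it to generate a field that is far from periodic.
 \item (Scope) The constant $c$ is small, and we do not prove that particles escape to infinity. The drifting particles have positive mass, but only a tiny fraction of the total. The data are smooth, but we have no useful bound on their derivatives. The corresponding question for data that are small in $C^k$ is not settled here.
\end{enumerate}

\paragraph{\bf Context.}
For the classical theory of the Vlasov-Poisson system we refer to \cite{Rein}. Near a repulsive point charge all orbits are open, and global stability with modified scattering was proved in \cite{PW,PWY}. The work \cite{KW} carries this over to the hyperbolic orbits of an attractive point mass; see \cite{Breton} for a relativistic relative of these results.

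For bound orbits the closest result is that of Chaturvedi and Luk \cite{CL}. They prove stability and phase mixing for radial data of size $\eps$ in $C^9$ up to time $\eps^{-1}|\log\eps|^{-2}$, and they raise the question of the long-time behavior of small solutions. Related nonlinear results concern the Einstein-Vlasov system near Schwarzschild \cite{Eo} and the Vlasov-HMF model \cite{FRS}. For the linearized dynamics around steady states surrounding a point mass see \cite{HRSS}. On the torus, Landau damping holds at high regularity \cite{MV}. At lower regularity it is obstructed by small BGK waves \cite{LZ} and by echo chains \cite{Bed}. Those obstructions concern the decay of the field, whereas Theorem \ref{thm:intro} concerns a macroscopic displacement of orbits.

A change of order one in the actions under an arbitrarily small perturbation is the phenomenon discovered by Arnold \cite{Arnold}. For finitely many bodies, a drift of semi-major axes was established in \cite{CFG}. We are not aware of an earlier result of this kind for small solutions of a self-consistent Vlasov equation.

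The physical mechanism that we use is classical. An oscillator can lock onto a drive of slowly varying frequency and follow it over a long distance in action. This is called autoresonance, and it was proposed for Kepler orbits in \cite{MF}. Externally driven, chirped waves in the Vlasov-Poisson system are studied in \cite{FKS}, and spontaneous frequency sweeping in weakly unstable plasmas in \cite{BBP}. Our problem has no external drive, and the main task is to make the gas produce one.

\subsection{The setting of radial symmetry}
Let $r=|\bx|$, $v=\bv\cdot\bx/|\bx|$ and $z=(r,v,\ell)$. For radial $F$ we put $f=4\pi^2F$, so that the mass element is $f\,dz$. Then \eqref{eq:VP} becomes (see for instance \cite[Appendix A]{KW})
\begin{equation}\label{eq:rad}
 \partial_tf+v\partial_rf+\Big(\frac{\ell}{r^3}-\frac{1+M(t,r)}{r^2}\Big)\partial_vf=0,\qquad M(t,r)=\int\ind_{\{r'<r\}}f(t,z')\,dz',
\end{equation}
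and $H=\frac12v^2+\frac{\ell}{2r^2}-\frac1r$. The characteristic flow preserves $\ell$ and $dz$. Nonnegative smooth data with compact support in $\{r>0,\ell>0\}$ give global smooth solutions, see Appendix \ref{app}. On $\cE$ we use the Kepler frequency $\Omega=(-2H)^{3/2}$ in place of $H$, and the mean anomaly $Q$ as angle.

\subsection{Overview and ideas of proof -- self-generated autoresonance}
The gas consists of $N$ thin shells, where $N$ is a large fixed integer. They are made of almost circular orbits with frequencies near $\omega_j=j/N$, $N\leq j<2N$. They are crossed by a \emph{probe}, an eccentric orbit of frequency near $1/N$, which is in resonance with all of them.

\subsubsection{Linearized dynamics and resonances}
Suppose that the $j$-th shell emits a wave of frequency $\omega_j(1-t/h^2)$, where $h\gg1$. A particle of this shell is in resonance with the wave for a time of order $h$. Meanwhile its own frequency changes by $O(\mu/N)$. It therefore passes through the resonance once, almost undisturbed, provided that $h\ll N/\mu$. By Newton's shell theorem, it does not feel the waves of the other shells.

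The probe feels all $N$ waves. In a time $h$, they can change its frequency by a relative amount $N^{-1/3}\mu$. It can therefore follow the waves if $h\gtrsim N^{1/3}/\mu$. The purpose of using many shells is to make the two conditions on $h$ compatible.

\subsubsection{Nonlinear dynamics}
A drift of order one takes a time of order $h^2$. On this time scale we do not try to exclude echoes or to prove that the gas mixes. We prove a bound that holds whatever the gas does. If every particle has an almost constant frequency on a time window, then Liouville's theorem limits the mass that can resonate at any given frequency. This bounds the Fourier transform of the rate of change of each frequency, which in turn implies that the frequencies are almost constant. The argument closes by induction on the length of the window, in a Besov seminorm of type $B^{1/2}_{2,\infty}$. It is essential that no factor $\log\mu$ is lost, since $N$ has to be independent of $\mu$.

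\subsubsection{Drift}
To produce the waves, we give each particle a weight that depends on its angle at the moment when it meets the resonance. As in the Orr mechanism and in plasma echoes, the data are thus mixed in advance, so as to unmix at prescribed times. The relevant angles depend on the nonlinear solution, and we find the data by Brouwer's theorem. The resonant angle of the probe then satisfies a pendulum equation with a constant torque, up to an error that is small in $H^{-1}$. A shooting argument in the spirit of Wa\.zewski gives a probe that stays near the hyperbolic equilibrium of this pendulum. Because the equilibrium is hyperbolic, the errors do not accumulate.

\subsection{Main result}
Fix an even function $\chi\in C_c^\infty((-2,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. Given $N$, $\ell_*\in(0,1]$ and $\mu>0$, we set for $N\leq j<2N$
\begin{gather*}
 \omega_j=\frac jN,\qquad a_j=\omega_j^{-2/3},\qquad \ell_j=a_j\big(1-(20N)^{-2}\big),\qquad w=\mu^{99/100},\\
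 \cS_j(d)=\{|\Omega-\omega_j|\leq d,\ |\ell-\ell_j|\leq w\},\qquad \cP(d)=\{|N\Omega-1|\leq d,\ \ell=\ell_*\}.
\end{gather*}
For $\Delta>0$, we call $f_0\in C_c^\infty$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 0\leq f_0\leq f^\flat:=\frac{\mu}{w}\sum_{j=N}^{2N-1}\chi\Big(\frac{\Omega-\omega_j}{\Delta}\Big)\chi\Big(\frac{2(\ell-\ell_j)}{w}\Big).
\end{equation}
A \emph{particle of the $j$-th shell} is a characteristic that starts in $\cS_j(2\Delta)$. A \emph{probe} is a characteristic that starts in $\cP(\sqrt\Delta/4)$.

\begin{thm}\label{thm:main}
Let $N$ be a sufficiently large absolute constant and let $\ell_*\in(0,1]$. Let $\Delta>0$ be sufficiently small depending on $N,\ell_*$, and let $\mu>0$ be sufficiently small depending on $N,\ell_*,\Delta$. Then there is $h\approx N^{1/3}\mu^{-1}$ such that the following holds.
\begin{enumerate}[(i)]
 \item (Proposition \ref{pro:apriori}) For every admissible datum, all shell particles and all probes satisfy
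 \begin{equation*}
  |\Omega(t)-\Omega(0)|\lesssim\mu^{1/2}+\mu^2|t|,\qquad |t|\leq\Delta h^2.
 \end{equation*}
 \item (Proposition \ref{pro:drift}) There are an admissible datum and a probe such that
 \begin{equation*}
  \Big|N\Omega(t)-\Big(1-\frac{t}{h^2}\Big)\Big|\leq\mu^{1/2},\qquad 0\leq t\leq\frac{\Delta h^2}{4}.
 \end{equation*}
\end{enumerate}
\end{thm}

\paragraph{\bf Organization of the paper.}
Section \ref{sec:lin} computes the resonant interaction of two Kepler orbits. Section \ref{sec:field} expresses the action of the nonlinear field through these interactions and proves the basic oscillatory estimate. Section \ref{sec:nonlin} contains the a priori bounds, the construction of the data and the proofs of the two theorems. Appendix \ref{app} collects the facts that we need about the Cauchy problem.

\subsection{Notations}
The proof uses one more small parameter $\delta$. The parameters are chosen in the order
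\begin{equation*}
 N,\qquad \ell_*,\qquad \delta,\qquad \Delta,\qquad \mu,
\end{equation*}
and each of $\delta,\Delta,\mu$ is taken as small as needed in terms of those before it. The constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ are \emph{absolute}. In particular they do not depend on $N$ or $\ell_*$. Constants $C_N$ may depend on $N,\ell_*$, and constants $C_\delta$ on $N,\ell_*,\delta$.

We write $\jb{s}=(1+s^2)^{1/2}$. If $I$ is an interval, $kI$ is the concentric interval of length $k|I|$. Characteristics are labelled by their initial points. The restriction of the measure $f^\flat dz$ to $\cS_j(2\Delta)$ is denoted by $\fm_j$, and $\fm=\sum_j\fm_j$. The total mass of $\fm$ is $O(N\Delta\mu)$. When two particles interact, primes refer to the one that is the source of the field.

\section{Linearized dynamics}\label{sec:lin}

\subsection{Characteristic system and action-angle variables}
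A non-circular orbit in $\cE$ has semi-major axis $a=\Omega^{-2/3}$ and eccentricity $\ecc=(1-\ell/a)^{1/2}\in(0,1)$. It is parametrized by
\begin{equation*}
 r=R(Q,\Omega,\ell):=a(1-\ecc\cos u),\qquad Q=u-\ecc\sin u,\qquad v=\Omega\,\partial_QR.
\end{equation*}
The function $R$ is even in $Q$ and increasing on $[0,\pi]$. The variables $(Q,\Omega,\ell)$, with $Q\in\R/2\pi\Z$, are smooth coordinates, and
\begin{equation}\label{eq:vol}
 dz=\tfrac13\Omega^{-4/3}\,dQ\,d\Omega\,d\ell.
\end{equation}
Along a characteristic we always use a continuous real lift of $Q$. Since $d\Omega/dH=-3\Omega^{1/3}$, the characteristics of \eqref{eq:rad} solve
\begin{equation}\label{eq:char}
 \dot\Omega=M(t,r)g_1,\qquad \dot Q=\Omega+M(t,r)g_2,\qquad g_1:=\frac{3\Omega^{1/3}v}{r^2},\quad g_2:=-\frac{\partial_vQ}{r^2}.
\end{equation}

On the sets $\cS_j(2\sqrt\Delta)$ and $\cP(2\sqrt\Delta)$, the functions $R,g_1,g_2$ and their first derivatives are bounded by $C_N$. We shall use three geometric facts about these sets.
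\begin{enumerate}
 \item[(G1)] On $\cS_j(2\sqrt\Delta)$ we have $\ecc=(20N)^{-1}+O(N\sqrt\Delta)$. Hence $|v|+|\dot v|\lesssim N^{-1}$ along the Kepler flow.
 \item[(G2)] Since $a_j-a_{j+1}\geq\frac232^{-5/3}N^{-1}>\frac1{5N}$, the radial ranges of the sets $\cS_j(2\sqrt\Delta)$ are pairwise disjoint. They are contained in $[0.625,1.005]$.
 \item[(G3)] On $\cP(2\sqrt\Delta)$ and for $0.62\leq r\leq1.01$, we have $v^2\geq(2r-1)r^{-2}-2N^{-2/3}\geq\frac12$ and $|v|+|\dot v|\lesssim1$.
\end{enumerate}

\subsection{Estimates on the interaction coefficients}
Consider a source orbit $(\Omega',\ell')$ in $\cS_j(2\sqrt\Delta)$, and a test orbit $(\Omega,\ell)$ in some $\cS_{\tilde\jmath}(2\sqrt\Delta)$ or in $\cP(2\sqrt\Delta)$. For $m,n\in\Z$ and $k=1,2$, let
\begin{equation*}
 \kappa^k_{mn}=\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi g_k(Q,\Omega,\ell)\,\ind_{\{R(Q',\Omega',\ell')<R(Q,\Omega,\ell)\}}\,e^{-i(mQ-nQ')}\,dQ\,dQ'.
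\end{equation*}
Only the almost resonant coefficients will matter, in the combination
\begin{equation}\label{eq:cdef}
 c_{mn}:=\chi(\varpi/\delta)\big(\kappa^1_{mn}+i\varpi\kappa^2_{mn}\big),\qquad \varpi:=m\Omega-n\Omega'.
\end{equation}
Clearly $c_{-m,-n}=\overline{c_{mn}}$. Moreover $c_{m0}=0$ for all $m$. For $m\neq0$ this is due to the cutoff, and for $m=0$ to the fact that $g_1$ is odd in $Q$.

\begin{lem}\label{lem:coef}
Let $n\geq1$.
\begin{enumerate}[(i)]
 \item If the test orbit lies in $\cS_{\tilde\jmath}(2\sqrt\Delta)$ with $\tilde\jmath\neq j$, then $c_{mn}=0$.
 \item If the test orbit lies in $\cS_j(2\sqrt\Delta)$, then $c_{mn}=0$ unless $|m-n|\leq n$. With the supremum taken over all such pairs of orbits,
 \begin{equation*}
  \sum_m\sup|c_{mn}|\lesssim\frac1N\Big(\frac{\log(2n)}{n}+w\Big).
 \end{equation*}
 \item If the test orbit lies in $\cP(2\sqrt\Delta)$, then $c_{mn}=0$ unless $|m-jn|\lesssim Nn\sqrt\Delta$. Furthermore
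 \begin{equation*}
  |c_{mn}|\lesssim N^{-7/3}n^{-2},\qquad |c_{mn}|\lesssim N^{-10/3}\ \text{ if }n\geq2,\qquad c_{j1}=-ik_j+O(N^{-10/3}),
 \end{equation*}
 where $k_j\approx N^{-7/3}$ is a positive number that depends only on $j,N,\ell_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi(r)\in[0,\pi]$ be the inverse of $R(\cdot,\Omega',\ell')$, extended by $0$ and $\pi$ outside the radial range of the source. Parametrize the test orbit by $t=Q/\Omega$. Integration in $Q'$ gives
\begin{equation}\label{eq:kappa}
 \kappa^k_{mn}=\frac{\Omega}{2\pi^2n}\int_Sg_k\,e^{-im\Omega t}\sin\big(n\varphi(r(t))\big)\,dt,
\end{equation}
where $S$ is the set of times in one period at which $r(t)$ lies in the open radial range of the source. With (G2), this proves (i).

Let $V(r)=(2H'+2/r-\ell'/r^2)^{1/2}$ be the radial speed of the source at radius $r$. On $S$,
\begin{equation}\label{eq:phase}
 \frac d{dt}\big(\pm\varphi(r(t))-\Omega't\big)=\Omega'\,\frac{\pm v-V}{V},\qquad V^2-v^2=2(H'-H)-\frac{\ell'-\ell}{r^2}.
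\end{equation}
Suppose that $V^2-v^2$ has no zero on $\overline S$. In \eqref{eq:kappa} we expand the sine, write $m\Omega t=n\Omega't+\varpi t$, and integrate by parts with the phases in \eqref{eq:phase}. The boundary terms vanish where $V=0$, and otherwise they cancel by periodicity. Thus
\begin{equation}\label{eq:ibp}
 |\kappa^k_{mn}|\lesssim\frac{\Omega}{n^2}\sum_\pm\int_S\Big|\frac d{dt}\Big(g_k\,e^{-i\varpi t}\,\frac{V(V\pm v)}{V^2-v^2}\Big)\Big|\,dt.
\end{equation}
The function $V$ is unimodal in $r$, and $r(t)$ has two monotone branches per period. By (G1), the supremum and the total variation of $V(r(t))$ on $S$ are therefore $O(N^{-1})$.

\textit{Proof of (ii).} By (G1), $|g_1|+|\dot g_1|\lesssim N^{-1}$. On the support of the cutoff in \eqref{eq:cdef} we also have $|\varpi|(|g_2|+|\dot g_2|)\leq C_N\delta\leq N^{-1}$. Hence \eqref{eq:kappa} gives $|c_{mn}|\lesssim(Nn)^{-1}$ for all $m$. If $c_{mn}\neq0$ and $m\neq n$, then $|\varpi|\leq2\delta$ implies
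\begin{equation*}
 \frac{|m-n|}{n}\lesssim|\Omega-\Omega'|\lesssim\sqrt\Delta.
\end{equation*}
Assume in addition that $|m-n|\geq Cnw$ for a large absolute constant $C$. Then $|V^2-v^2|\approx|\Omega-\Omega'|$ by \eqref{eq:phase}, and the time derivative of $V^2-v^2$ is $O(w)$. Now \eqref{eq:ibp} yields
\begin{equation*}
 |c_{mn}|\lesssim\frac{1}{Nn^2|\Omega-\Omega'|}\lesssim\frac1{Nn|m-n|}.
\end{equation*}
There are $O(1+nw)$ remaining values of $m$. Summation gives (ii).

\textit{Proof of (iii).} The condition $|\varpi|\leq2\delta$ gives $|m-jn|\lesssim Nn\sqrt\Delta+N\delta$. The last term can be dropped, because $m-jn$ is an integer and $N\delta\ll1$. By (G3), the set $S$ consists of two intervals of length $O(N^{-1})$. On them $v^2-V^2\approx1$ and $|g_1|+|\dot g_1|\lesssim N^{-1/3}$. Since $\Omega\approx N^{-1}$, we obtain from \eqref{eq:ibp} that
\begin{equation*}
 |\kappa^1_{mn}|\lesssim N^{-7/3}n^{-2},\qquad |\varpi\kappa^2_{mn}|\leq C_N\delta n^{-2}\leq N^{-10/3}n^{-2}.
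\end{equation*}
Let $t_*(r)$ be the time in which the test orbit travels from its pericenter to radius $r$. Adding the outgoing and incoming branches in \eqref{eq:kappa}, we find
\begin{equation*}
 \kappa^1_{mn}=-\frac{3i\,\Omega^{4/3}}{\pi^2n}\int\sin(n\varphi(r))\sin\big(m\Omega t_*(r)\big)\frac{dr}{r^2}.
\end{equation*}
On the range of the source, $r^{-2}dr=(20Na_j)^{-1}(\sin\varphi+O(N^{-1}))\,d\varphi$ and $m\Omega t_*(r)=m\Omega t_*(a_j)+O(n/N)$. Consequently
\begin{equation*}
 \kappa^1_{mn}=-\frac{3i\,\Omega^{4/3}}{40\pi Na_j}\sin\big(m\Omega t_*(a_j)\big)\ind_{\{n=1\}}+O(N^{-10/3}).
\end{equation*}
This proves the bound for $n\geq2$. For $(m,n)=(j,1)$ we have $|\varpi|\lesssim\sqrt\Delta$, so the cutoff equals one. The expansion of $c_{j1}$ follows with
\begin{equation*}
 k_j:=\frac{3N^{-7/3}}{40\pi a_j}\sin\big(\omega_jt_*(a_j)\big),
\end{equation*}
where $t_*$ now refers to the orbit $(1/N,\ell_*)$. As $N\to\infty$, $t_*(r)$ converges to its parabolic value $\frac13(r+\ell_*)\sqrt{2r-\ell_*}$, uniformly in $\ell_*\in(0,1]$ and $r\in[0.62,1.01]$. With $\lambda_j=\ell_*/a_j\in(0,1.6]$ this gives
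\begin{equation*}
 \omega_jt_*(a_j)=\tfrac13(1+\lambda_j)\sqrt{2-\lambda_j}+o(1)\in[0.4,0.7].
\end{equation*}
Hence $k_j\approx N^{-7/3}$.
\end{proof}

\section{Study of the gravitational field}\label{sec:field}
Throughout this section $f_0$ is admissible. We call $J$ a \emph{confinement interval} if, for every $j$, all particles of the $j$-th shell lie in $\cS_j(\sqrt\Delta)$ during $J$. A \emph{test particle} on $J$ is either a shell particle, or a probe that lies in $\cP(\sqrt\Delta)$ during $J$. We denote by $J^\circ$ the set of points of $J$ at distance at least $3\mu^{-1/4}$ from its endpoints.

\subsection{Estimates of the field and smoothed variables}
Let $J$ be a confinement interval. At each radius at most one shell is present, and $f\leq\mu/w$. Hence, on $J$ and for all test particles,
\begin{equation}\label{eq:crude}
 0\leq M\lesssim N\Delta\mu,\qquad 0\leq\partial_rM\lesssim\mu,\qquad |\dot\Omega|+|\dot Q-\Omega|\leq C_N\Delta\mu.
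\end{equation}

We remove the fast oscillations by a convolution. Let $\eta_0$ be the real, even Schwartz function with $\int\eta_0(s)e^{i\varpi s}ds=\chi(\varpi/\delta)$. Let $\eta$ be the multiple of $\eta_0(s)\chi(\mu^{1/4}s)$ that has integral one. Then $\|\eta-\eta_0\|_{W^{1,1}}\leq\mu^{10}$ and $|\eta(s)|+|\dot\eta(s)|\leq C_\delta\jb{s}^{-4}$. For a test particle and $t\in J^\circ$ we define
\begin{equation*}
 q(t):=\int\eta(s)Q(t+s)\,ds,\qquad \nu(t):=\dot q(t).
\end{equation*}
By \eqref{eq:char} and an integration by parts,
\begin{equation}\label{eq:nudot}
 \dot\nu(t)=\int\big[\eta(s)g_1(z(t+s))-\dot\eta(s)g_2(z(t+s))\big]\,M(t+s,r(t+s))\,ds.
\end{equation}
Since $\eta$ is even, \eqref{eq:crude} gives
\begin{equation}\label{eq:close}
 |q-Q|+|\nu-\Omega|+|\dot\nu|\leq C_\delta\mu.
\end{equation}
The smoothed frequencies inherit Liouville's bound at all scales.

\begin{lem}\label{lem:liouville}
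For all $t\in J^\circ$, $b\in\R$ and $d>0$ we have $\fm_j\{|\nu(t)-b|\leq d\}\lesssim\mu d$.
\end{lem}

\begin{proof}
Take two particles of the $j$-th shell that have the same $\ell$ and the same $Q(t)$. Let $D_Q(s)$ and $D_\Omega(s)$ be the differences of their angles and frequencies at time $t+s$. By \eqref{eq:char} and \eqref{eq:crude},
\begin{equation*}
 |\dot D_\Omega|+|\dot D_Q-D_\Omega|\leq C_N\mu\,(|D_Q|+|D_\Omega|),\qquad D_Q(0)=0.
\end{equation*}
For $|s|\leq2\mu^{-1/4}$, a continuity argument gives $|D_Q|+|D_\Omega|\lesssim\jb{s}|D_\Omega(0)|$, and then $|\dot D_Q-D_\Omega(0)|\leq C_N\mu^{1/2}|D_\Omega(0)|$. So the two values of $\nu(t)$ differ by at least $\frac12|D_\Omega(0)|$. For fixed $\ell$ and $Q(t)$, the condition $|\nu(t)-b|\leq d$ therefore restricts $\Omega(t)$ to a set of diameter at most $4d$. The claim follows from \eqref{eq:vol}, the invariance of $dz$ and $f^\flat\leq\mu/w$.
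\end{proof}

We measure the variation of a frequency on an interval $I$ by the seminorm
\begin{equation*}
 [\nu]_I^2:=\sup_{s>0}\frac1s\int_{I\cap(I-s)}|\nu(t+s)-\nu(t)|^2\,dt.
\end{equation*}
It is monotone in $I$ and invariant under affine changes of time.

\begin{lem}\label{lem:semi}
Let $\nu\in C^1$, and let $\bar\nu$ be its mean on $I=[t_0-\tau,t_0+\tau]$.
\begin{enumerate}[(i)]
 \item We have $\big(|I|^{-1}\int_I|\nu-\bar\nu|^4\big)^{1/4}\lesssim[\nu]_I$.
 \item If $[\nu]_{I'}\leq X$ for all subintervals $I'\subset I$ of length $|I|/k$, then $[\nu]_I\leq C(k)X$.
 \item If $\big|\int\chi\big(\frac{t-t_0}\tau\big)\dot\nu(t)e^{-i\xi t}dt\big|\leq X$ for all $\xi\in\R$, then $[\nu]_I\leq X$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) we may assume $|I|=1$. Then $\iint|\nu(t)-\nu(t')|^2|t-t'|^{-3/2}dt\,dt'\lesssim[\nu]_I^2$, and $H^{1/4}(I)\subset L^4(I)$. For (ii), split an increment into $2k$ equal steps, and cover $I$ by subintervals of length $|I|/k$ that overlap by half. For (iii), note that the cutoff equals one on $I$. By Plancherel's theorem, the integral in the definition of $[\nu]_I$ is at most $\frac{X^2}{2\pi}\int|e^{i\xi s}-1|^2\xi^{-2}d\xi=X^2s$.
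\end{proof}

\subsection{The effective gravitational field}
We now replace the right-hand side of \eqref{eq:nudot} by a sum of resonant interactions with constant coefficients. Let
\begin{equation*}
 n_*=\lceil\mu^{-101/100}\rceil,\qquad \pi_n=(1-|n|/n_*)_+.
\end{equation*}

\begin{lem}\label{lem:eff}
Let $I\subset J^\circ$ be an interval with $1\leq|I|\leq N\mu^{-1}$, and let $z$ be a test particle. Assume that $[\nu]_I\lesssim|I|^{-1}$ for $z$ and for all shell particles. Then, on $I$,
\begin{equation}\label{eq:eff}
 \dot\nu(t)=\int\sum_{n\neq0}\sum_m\pi_n\,c_{mn}\,e^{i(mq(t)-nq'(t))}f_0(z')\,dz'+E(t),\qquad \|E\|_{L^1(I)}\leq C_\delta\Delta^{1/4}\mu.
\end{equation}
Here $c_{mn}$ is evaluated at the orbits $(\bar\nu,\ell)$ and $(\bar\nu',\ell')$, and bars denote means over $I$.
\end{lem}

\begin{proof}
\textit{Step 1. The main term.} Let $\mathcal K$ be the Fej\'er kernel on $[-\pi,\pi]$, that is, the probability density with $\int\mathcal K(y)e^{-iny}dy=\pi_n$. It satisfies $\int|y|\mathcal K(y)dy\lesssim n_*^{-1}\log n_*\leq\mu$. For fixed $t\in I$, put
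\begin{equation*}
 \tilde z(s)=(q(t)+\bar\nu s,\bar\nu,\ell),\qquad \tilde z'(s,y)=(q'(t)+\bar\nu's+y,\bar\nu',\ell')
\end{equation*}
in the coordinates $(Q,\Omega,\ell)$. Expanding in Fourier series and using the definition of $\eta_0$, we get
\begin{equation*}
 \iint\big[\eta_0(s)g_1(\tilde z)-\dot\eta_0(s)g_2(\tilde z)\big]\ind_{\{R(\tilde z')<R(\tilde z)\}}\,\mathcal K(y)\,dy\,ds=\sum_{n\neq0}\sum_m\pi_nc_{mn}e^{i(mq(t)-nq'(t))}.
\end{equation*}
On the other hand, in \eqref{eq:nudot} we have $M(t+s,r(t+s))=\int\ind_{\{r'(t+s)<r(t+s)\}}f_0(z')dz'$. So $E$ is the error made in replacing $\eta$ by $\eta_0$, and $z(t+s),z'(t+s)$ by $\tilde z,\tilde z'$. The first replacement costs at most $C_N\mu^{10}$. For the second, let
\begin{equation*}
 \eps(t,z'):=\mu+|\nu(t)-\bar\nu|+|\nu'(t)-\bar\nu'|.
\end{equation*}
By \eqref{eq:crude} and \eqref{eq:close}, the two points are moved by at most $C_\delta\jb{s}^2(\eps+|y|)$ for $s\in\supp\eta$. The change in $g_1,g_2$ thus contributes at most $C_\delta\int\eps\,d\fm$. The indicator function can change only if
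\begin{equation}\label{eq:bad}
 |r(t+s)-r'(t+s)|\leq C_\delta\jb{s}^2(\eps+|y|).
\end{equation}
By (G2), it does not change at all if $z$ and $z'$ belong to different shells.

\textit{Step 2. Duration of close passages.} Let $z,z'$ belong to the same shell, and let $U=[t+k,t+k+1]\subset J$ with $k\in\Z$. Let $D_k$ be the value of $|r-r'|+|v-v'|$ at time $t+k$. We claim that, for an absolute constant $C$ and all $\lambda>0$,
\begin{equation}\label{eq:passage}
 \big|U\cap\{|r-r'|\leq\lambda\}\big|\lesssim\frac{\lambda}{D_k}+\ind_{\{D_k\leq Cw\}}.
\end{equation}
Indeed, $\varrho=r-r'$ satisfies $|\ddot\varrho|\lesssim|\varrho|+w$ by \eqref{eq:crude}. If $D_k>Cw$, Gr\"onwall's lemma gives $|\varrho|+|\dot\varrho|\approx D_k$ on $U$. For a small absolute constant $c$ we then have $|\dot\varrho|\approx D_k$ on $U\cap\{|\varrho|\leq cD_k\}$. Each component of this set either contains an endpoint of $U$ or has length $\gtrsim1$, so there are $O(1)$ components. This proves \eqref{eq:passage} for $\lambda\leq cD_k$, and for larger $\lambda$ the bound is trivial. If $z$ is a probe, then \eqref{eq:passage} holds for all $z'$ with $D_k:=1$, by (G1) and (G3).

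\textit{Step 3. Integration over the gas.} If $z$ belongs to the $j$-th shell, the invariance of $dz$ gives $\fm_j\{D_k\leq d\}\lesssim\mu d^2$, and hence $\int D_k^{-4/3}d\fm_j\lesssim\mu$. If $z$ is a probe, the same bound is trivial for the whole measure $\fm$. We apply \eqref{eq:passage} to \eqref{eq:bad} for $s\in[k,k+1]$, integrate in $y$, and use H\"older's inequality in $z'$. The decay of $\eta$ and $\dot\eta$ allows us to sum over $k$, and we find
\begin{equation*}
 |E(t)|\leq C_\delta\big(\mu^{3/4}\|\eps(t,\cdot)\|_{L^4(\fm)}+\mu w^2\big).
\end{equation*}
By Lemma \ref{lem:semi}\,(i), H\"older's inequality in $t$ and Fubini's theorem,
\begin{equation*}
 \int_I\|\eps(t,\cdot)\|_{L^4(\fm)}\,dt\lesssim(N\Delta\mu)^{1/4}(\mu|I|+1).
\end{equation*}
Since $\mu|I|\leq N$ and $w^2\leq\Delta^{1/4}\mu$, the lemma follows.
\end{proof}

\subsection{Estimates of the resonant terms}
The next lemma takes the place of phase mixing. It requires no regularity of the phases with respect to the label $z$.

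\begin{lem}\label{lem:osc}
Let $\mathfrak n$ be a measure, and let $\theta(\cdot,z)\in C^2([-3,3])$ be a measurable family of real functions. Denote by $\sigma(z)$ the mean of $\dot\theta(\cdot,z)$. Assume that
\begin{equation*}
 [\dot\theta(\cdot,z)]_{[-3,3]}\lesssim1\quad\text{for all }z,\qquad \mathfrak n\{|\dot\theta(t,\cdot)-b|\leq d\}\leq\Lambda d\quad\text{for all }t,b\text{ and }d>0.
\end{equation*}
Then, for all $b\in\R$, $n\geq1$, $B\geq0$ and $d\geq1$,
\begin{gather}
 \mathfrak n\{|\sigma-b|\leq d\}\lesssim\Lambda d,\label{eq:meanL}\\
 \int_{\{|\sigma-b|\geq B\}}\Big|\int\chi(t)e^{in(\theta(t,z)-bt)}dt\Big|\,d\mathfrak n(z)\lesssim\Lambda\min\{n^{-1/24},B^{-1/2}\}.\label{eq:osc}
\end{gather}
\end{lem}

\begin{proof}
We may take $b=0$. Put $\zeta=\dot\theta-\sigma$ and $u=e^{in\theta}$. By Lemma \ref{lem:semi}\,(i), $\|\zeta\|_{L^2}\lesssim1$. If $|\sigma|\leq d$, then by Chebyshev's inequality $|\dot\theta|\lesssim d$ during at least half of the time. Fubini's theorem now gives \eqref{eq:meanL}.

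\textit{Step 1. Away from resonance.} Let $|\sigma|\geq4$. Since $\dot u=in(\sigma+\zeta)u$, we have
\begin{equation*}
 \int\chi u\,dt=-\frac1\sigma\int Au\,dt,\qquad A:=\chi\zeta+\frac{\dot\chi}{in}.
\end{equation*}
Let $s=\pi/(n|\sigma|)\leq1$. Then $u(t+s)=-u(t)\exp(in\int_t^{t+s}\zeta)$, and so
\begin{equation*}
 \|u(\cdot+s)+u\|_{L^2(-2,2)}\lesssim ns\lesssim|\sigma|^{-1},\qquad \|A(\cdot+s)-A\|_{L^1}\lesssim s^{1/2}\lesssim|\sigma|^{-1/2}.
\end{equation*}
We insert these bounds in the identity
\begin{equation*}
 2\int Au\,dt=\int\big(A(t+s)-A(t)\big)u(t+s)\,dt+\int A(t)\big(u(t+s)+u(t)\big)\,dt
\end{equation*}
and obtain $|\int\chi u\,dt|\lesssim|\sigma|^{-3/2}$. By \eqref{eq:meanL} and a dyadic decomposition, the left-hand side of \eqref{eq:osc} is $O(\Lambda B^{-1/2})$ for $B\geq4$.

\textit{Step 2. Near resonance.} Let $s=n^{-3/4}$. For $0\leq y\leq s$ we have $\int\chi u\,dt=\int\chi(t)u(t+y)\,dt+O(s)$ and
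\begin{equation*}
 \big|u(t+y)-u(t)e^{iny\dot\theta(t)}\big|\leq n\int_0^s|\dot\theta(t+y')-\dot\theta(t)|\,dy'.
\end{equation*}
The right-hand side has norm $O(ns^{3/2})=O(n^{-1/8})$ in $L^1(-2,2)$. The mean of $e^{iny\dot\theta}$ over $y\in[0,s]$ is at most $\min\{1,2n^{-1/4}|\dot\theta|^{-1}\}$ in modulus. Averaging over $y$, we conclude that
\begin{equation*}
 \Big|\int\chi u\,dt\Big|\lesssim n^{-1/8}+\int_{-2}^2\ind_{\{|\dot\theta(t)|\leq n^{-1/8}\}}\,dt.
\end{equation*}
The integral of the right-hand side over $\{|\sigma|\leq4n^{1/12}\}$ is $O(\Lambda n^{1/12-1/8})=O(\Lambda n^{-1/24})$. By Step 1, the complement of this set also contributes $O(\Lambda n^{-1/24})$. This proves the bound $\Lambda n^{-1/24}$, which covers the case $B<4$ as well.
\end{proof}

We shall apply the lemma on a window $I=[t_0-\tau,t_0+\tau]$ with $3I\subset J^\circ$, to a fixed test particle and to
\begin{equation*}
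 \mathfrak n=\fm_j,\qquad \theta(s,z')=\Big(q'-\frac mnq\Big)(t_0+\tau s).
\end{equation*}
By Lemma \ref{lem:liouville} we can take $\Lambda\approx\mu/\tau$. Hence, if $[\nu']_{3I}+|\frac mn|[\nu]_{3I}\lesssim\tau^{-1}$ for all $z'$, then
\begin{equation}\label{eq:oscapp}
 \sup_{\xi\in\R}\int\Big|\int\chi\Big(\frac{t-t_0}{\tau}\Big)e^{i(mq-nq')}e^{-i\xi t}dt\Big|\,d\fm_j(z')\lesssim\mu|n|^{-1/24}.
\end{equation}

\section{Nonlinear dynamics}\label{sec:nonlin}
With $k_j$ from Lemma \ref{lem:coef}, we define
\begin{equation}\label{eq:h}
 d_j:=\frac{\pi\sqrt{2\pi}}{12}\,\omega_j^{-5/6}\int_\R\chi,\qquad \frac1h:=\sqrt2\,N\mu\sum_{j=N}^{2N-1}k_jd_j,\qquad T_*:=\Delta h^2.
\end{equation}
Thus $d_j\approx1$ and $h\approx N^{1/3}\mu^{-1}$. We write $I(t_0)=[t_0-3h,t_0+3h]$.

\subsection{Long-time bounds for admissible data}

\begin{pro}\label{pro:apriori}
Let $f_0$ be admissible. Then $[-T_*-100h,T_*+100h]$ is a confinement interval, and every probe is a test particle on it. For $|t_0|\leq T_*$ we have
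\begin{align}
 [\nu]_{I(t_0)}&\lesssim\frac{N^{-2/3}}{h}, & |\Omega(t_0)-\Omega(0)|&\lesssim\mu^{1/2}+N^{-2/3}\frac{|t_0|}{h^2} &&\text{for shell particles},\label{eq:apshell}\\
 [N\nu]_{I(t_0)}&\lesssim\frac1h, & N|\Omega(t_0)-\Omega(0)|&\lesssim\mu^{1/2}+\frac{|t_0|}{h^2} &&\text{for probes}.\label{eq:approbe}
\end{align}
In particular $|\Omega(t_0)-\Omega(0)|\leq\Delta/4$ for shell particles. In both cases, the mean $\bar\nu$ of $\nu$ on $I(t_0)$ satisfies
\begin{equation}\label{eq:pointwise}
 |\Omega(t)-\bar\nu|\leq\mu^{3/5},\qquad t\in I(t_0).
\end{equation}
\end{pro}

\begin{proof}
Suppose that $0\leq T_1\leq T_*$ and that, for every $j$, the particles of the $j$-th shell lie in $\cS_j(3\Delta)$ for $|t|\leq T_1$. By \eqref{eq:crude}, their frequencies change by at most $C_N\Delta\ll\sqrt\Delta$ in a time $100h$. A continuity argument shows that $J=[-T_1-100h,T_1+100h]$ is a confinement interval.

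\textit{Step 1. One window.} Let $I$ be an interval of half-length $\tau\in[\frac12,3h]$ with $3I\subset J^\circ$. Assume that
\begin{equation}\label{eq:hyp}
 [\nu]_{3I}\leq\tau^{-1}\qquad\text{for all shell particles}.
\end{equation}
We apply Lemma \ref{lem:eff} on $3I$ to a shell particle, and estimate each term by \eqref{eq:oscapp} and Lemma \ref{lem:coef}\,(i), (ii). Lemma \ref{lem:semi}\,(iii) then gives
\begin{equation*}
 [\nu]_I\lesssim\frac\mu N\sum_{n=1}^{n_*}\Big(\frac{\log(2n)}n+w\Big)n^{-1/24}+C_\delta\Delta^{1/4}\mu.
\end{equation*}
Since $\frac{99}{100}>\frac{101}{100}\cdot\frac{23}{24}$, we have $wn_*^{23/24}\leq1$. Therefore, with an absolute constant $C_0$,
\begin{equation}\label{eq:concl}
 [\nu]_I\leq C_0\frac\mu N\qquad\text{for all shell particles}.
\end{equation}

\textit{Step 2. Induction on scales.} We claim that \eqref{eq:concl} holds whenever $\tau\in[\frac12,3h]$ and $6I\subset J^\circ$. For $\tau\leq1$, hypothesis \eqref{eq:hyp} follows from \eqref{eq:close}. Let $\tau>1$, and assume the claim for $\tau/2$. Every interval $I'\subset3I$ of half-length $\tau/2$ satisfies $6I'\subset6I$. Lemma \ref{lem:semi}\,(ii) thus gives
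\begin{equation*}
 [\nu]_{3I}\lesssim\frac{\mu}{N}\approx\frac{N^{-2/3}}{h}.
\end{equation*}
For large $N$ this implies \eqref{eq:hyp}, and the claim follows from Step 1. In particular, the first bound in \eqref{eq:apshell} holds for $|t_0|\leq T_1+50h$.

\textit{Step 3. Confinement of the shells.} By Lemma \ref{lem:semi}\,(i), $\int_{I(t_0)}|\nu-\bar\nu|^2\lesssim h^{-1}\lesssim\mu$. Suppose that $|\nu-\bar\nu|=D$ at some point of $I(t_0)$. By \eqref{eq:close}, we then have $|\nu-\bar\nu|\geq D/2$ on an interval of length $\min\{h,D/(C_\delta\mu)\}$. Hence $D\leq C_\delta\mu^{2/3}$, and \eqref{eq:pointwise} follows.

Lemma \ref{lem:semi}\,(i) also shows that the means of $\nu$ on $I(t_0)$ and $I(t_0')$ differ by $O(N^{-2/3}/h)$ if $|t_0-t_0'|\leq h$. Adding these differences and using \eqref{eq:pointwise}, we obtain the second bound in \eqref{eq:apshell} for $|t_0|\leq T_1$. Since $T_1\leq\Delta h^2$ and $N$ is large, it gives $|\Omega(t_0)-\Omega(0)|\leq\Delta/4$. This improves the initial assumption, so by continuity we can take $T_1=T_*$.

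\textit{Step 4. Probes.} Suppose that a probe lies in $\cP(\sqrt\Delta/2)$ for $|t|\leq T_2\leq T_*$. By \eqref{eq:crude} it is a test particle on $[-T_2-100h,T_2+100h]$. Let $I$ be an interval of half-length $\tau\in[\frac12,h]$ with $6I\subset[-T_2-10h,T_2+10h]$, and assume that $[N\nu]_{3I}\leq\tau^{-1}$. The shell particles satisfy \eqref{eq:hyp}, and $|m/n|\lesssim N$ for all nonzero coefficients. The argument of Step 1, with Lemma \ref{lem:coef}\,(iii) and a sum over the $N$ shells, gives
\begin{equation*}
 [N\nu]_I\lesssim N^2\cdot N^{-7/3}\mu\sum_{n\geq1}(1+Nn\sqrt\Delta)\,n^{-2-1/24}+C_\delta\Delta^{1/4}\mu\lesssim\frac1h.
\end{equation*}
The induction of Step 2 therefore closes for $\tau\leq c_0h$, where $c_0$ is a small absolute constant. Lemma \ref{lem:semi}\,(ii) then yields the first bound in \eqref{eq:approbe} for $|t_0|\leq T_2$. As in Step 3, this implies \eqref{eq:pointwise} and the second bound in \eqref{eq:approbe}. The latter is $O(\Delta)\ll\sqrt\Delta$, so we can take $T_2=T_*$.
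\end{proof}

\begin{cor}\label{cor:linear}
Let $f_0$ be admissible and $|t_0|\leq T_*$.
\begin{enumerate}[(i)]
 \item For a shell particle, let $\bar\nu$ be the mean of $\nu$ on $I(t_0)$, and put $\zeta(s)=h(\Omega(t_0+hs)-\bar\nu)$. Then $\|\zeta\|_{L^2(-3,3)}\lesssim N^{-2/3}$, and
 \begin{equation*}
  |Q(t_0+hs)-Q(t_0)-\bar\nu hs|\lesssim N^{-2/3}\jb{s}^2\qquad\text{if }|t_0+hs|\leq T_*.
 \end{equation*}
 \item Every point with $|\Omega-\omega_j|<3\Delta/4$ and $|\ell-\ell_j|\leq w$ is occupied at time $t_0$ by a characteristic that starts in $\cS_j(\Delta)$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:apshell}, Lemma \ref{lem:semi}\,(i) and the comparison of neighboring means, the mean of $|\nu-\bar\nu|$ on $I(t_0+kh)$ is $O(\jb{k}N^{-2/3}/h)$. Summing over $k$ and using \eqref{eq:close}, we get the bound for $Q$. The bound for $\zeta$ follows from the same three estimates.

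For (ii), let $\Phi_t$ be the characteristic flow and let $z$ be the given point. The continuous curve $t\mapsto\Phi_t^{-1}(z)$ starts in $\{|\Omega-\omega_j|<\Delta\}$. It cannot reach $\{|\Omega-\omega_j|=\Delta\}$ while $|t|\leq T_*$, since the frequency of a shell particle changes by at most $\Delta/4$.
\end{proof}

\subsection{Construction of a chirped wave}
Let $\Theta(t)=t-\frac{t^2}{2h^2}$. For a particle $z$ of the $j$-th shell we define
\begin{equation*}
 \psi(t,z):=Q(t,z)-\omega_j\Theta(t),\qquad \Psi(z):=\min_{|t|\leq T_*}\psi(t,z).
\end{equation*}
The number $\Psi(z)$ is well defined modulo $2\pi$. For a particle that meets the resonance $\dot Q=\omega_j\dot\Theta$, it is the angle of the particle relative to the wave at that moment. We define it by a minimum so that it depends continuously on the trajectory, even though the moment of resonance need not.

\begin{lem}\label{lem:fixed}
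There is an admissible $f_0$ such that, with $\Psi$ computed from the solution with datum $f_0$,
\begin{equation}\label{eq:fixed}
 \big|f_0-f^\flat\cos^2(\Psi/2)\big|\leq N^{-1}f^\flat.
\end{equation}
\end{lem}

\begin{proof}
All parameters, including $\mu$, are fixed in this proof. Let $Z=\bigcup_j\cS_j(2\Delta)$. By \eqref{eq:char} and \eqref{eq:crude}, the characteristics on $[-T_*,T_*]$ are Lipschitz functions of their initial point in $Z$, uniformly over all admissible data. So there is $\rho>0$ such that $\cos^2(\Psi/2)$ oscillates by at most $N^{-1}$ on subsets of $Z$ of diameter $\rho$, for every admissible datum.

Choose nonnegative functions $b_1,\dots,b_L\in C_c^\infty$ with supports of diameter at most $\rho$ and with $\sum_ib_i=1$ on $Z$. Choose points $z_i\in Z\cap\supp b_i$. For $\alpha\in[0,1]^L$ the datum $f^\flat\sum_i\alpha_ib_i$ is admissible. Let $\Psi_\alpha$ be the associated function. By Lemma \ref{lem:cauchy}, the map $\alpha\mapsto(\cos^2(\Psi_\alpha(z_i)/2))_{i}$ is continuous from $[0,1]^L$ to itself. By Brouwer's theorem it has a fixed point, and the corresponding datum satisfies \eqref{eq:fixed}.
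\end{proof}

From now on $f_0$ is this datum, and
\begin{equation*}
 B:=N^{1/6}.
\end{equation*}
Given $t_0\in[0,T_*/4]$, we use the local time $s=(t-t_0)/h$. The \emph{detuning} of a particle of the $j$-th shell is
\begin{equation*}
 \sigma(z):=h\big(\bar\nu-\omega_j\dot\Theta(t_0)\big),
\end{equation*}
where $\bar\nu$ is the mean on $I(t_0)$. By Lemma \ref{lem:liouville} and \eqref{eq:meanL},
\begin{equation}\label{eq:sigma}
 \fm_j\{|\sigma|\leq d\}\lesssim\frac{\mu d}{h},\qquad d\geq1.
\end{equation}
The next lemma shows that the almost resonant particles emit the intended wave.

\begin{lem}\label{lem:wave}
For $t_0\in[0,T_*/4]$, the function
\begin{equation*}
 W_j(s):=\frac h\mu\int_{\cS_j(2\Delta)}\chi(\sigma(z)/B)\,e^{-i\psi(t_0+hs,z)}f_0(z)\,dz
\end{equation*}
satisfies $\|W_j-d_je^{-i\pi/4}\|_{L^1(-2,2)}\lesssim N^{-1/6}$.
\end{lem}

\begin{proof}
Write $\omega=\omega_j$ and $t=t_0+hs$.

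\textit{Step 1. The angle at resonance.} By Corollary \ref{cor:linear}\,(i), on the whole interval $|t|\leq T_*$,
\begin{equation*}
 \psi(t)=\psi(t_0)+\sigma s+\tfrac12\omega s^2+O(N^{-2/3}\jb{s}^2).
\end{equation*}
Thus $\psi$ lies between two convex parabolas. If $|\sigma|\leq2B$, their vertices lie in that interval, and $\Psi=\psi(t_0)-\frac{\sigma^2}{2\omega}+O(N^{-2/3}B^2)$. For $|s|\leq2$ this can be rewritten as
\begin{equation*}
 \Psi=\psi(t)-\frac{(\sigma+\omega s)^2}{2\omega}+O(N^{-1/3}).
\end{equation*}
Together with \eqref{eq:fixed} and \eqref{eq:sigma}, it follows that
\begin{equation*}
 W_j(s)=\frac h\mu\int\Gamma\big(\psi(t),\sigma+\omega s\big)\,d\fm_j+O(BN^{-1/3}),\qquad
 \Gamma(\psi,y):=\chi\Big(\frac{y-\omega s}B\Big)e^{-i\psi}\cos^2\Big(\frac\psi2-\frac{y^2}{4\omega}\Big).
\end{equation*}

\textit{Step 2. Instantaneous variables.} We replace $\sigma+\omega s$ by
\begin{equation*}
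 y(t,z):=h\big(\Omega(t,z)-\omega\dot\Theta(t)\big)=\sigma+\omega s+\zeta(s).
\end{equation*}
We have $|\partial_y\Gamma|\lesssim B$. If $|\sigma|>4B$, the old value of $\Gamma$ is zero, and the new one vanishes unless $|\zeta|\geq|\sigma|/2$. So the integrand changes by at most a multiple of
\begin{equation*}
 B|\zeta|\,\ind_{\{|\sigma|\leq4B\}}+\zeta^2\sigma^{-2}\,\ind_{\{|\sigma|>4B\}}.
\end{equation*}
By Corollary \ref{cor:linear}\,(i) and \eqref{eq:sigma}, the resulting error in $W_j$ is $O(B^2N^{-2/3})$ in $L^1(-2,2)$.

\textit{Step 3. A Fresnel integral.} The new integrand depends only on the state of the particle at time $t$, and we use this state as the variable of integration. On the support of the integrand we have $|\Omega-\omega|\leq\omega|t|h^{-2}+3Bh^{-1}<3\Delta/4$. By Corollary \ref{cor:linear}\,(ii), the image of $\fm_j$ has density exactly $\frac\mu w\chi(2(\ell-\ell_j)/w)$ there. Using \eqref{eq:vol}, we obtain
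\begin{align*}
 \frac h\mu\int\Gamma(\psi(t),y(t))\,d\fm_j
 &=\frac{\omega^{-4/3}}{6}\Big(\int_\R\chi\Big)\int_\R\int_0^{2\pi}\Gamma(\psi,y)\,d\psi\,dy+O(B\Delta)\\
 &=\frac{\pi\omega^{-4/3}}{12}\Big(\int_\R\chi\Big)\int_\R\chi\Big(\frac{y-\omega s}B\Big)e^{-iy^2/(2\omega)}\,dy+O(B\Delta).
\end{align*}
The last integral equals $\sqrt{2\pi\omega}\,e^{-i\pi/4}+O(B^{-1})$, as one sees by an integration by parts in $\{|y|\geq B/2\}$. All the errors are $O(N^{-1/6})$.
\end{proof}

\subsection{Long-time behavior: drift of the energy}
For a probe we define the resonant angle
\begin{equation*}
 x(t):=Nq(t)-\Theta(t).
\end{equation*}
Let $p_j=\sqrt2N\mu hk_jd_j$. By \eqref{eq:h}, these positive numbers have sum one. Put
\begin{equation*}
 G(x):=1+\sqrt2\sum_jp_j\sin\Big(\omega_jx-\frac\pi4\Big)=\sum_jp_j\big(1+\sin(\omega_jx)-\cos(\omega_jx)\big).
\end{equation*}
Then, with $\lambda:=(\sum_jp_j\omega_j)^{1/2}\in[1,\sqrt2]$,
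\begin{equation}\label{eq:G}
 G(0)=0,\qquad G'(0)=\lambda^2,\qquad |G'|\leq3,\qquad |G''|\leq6.
\end{equation}

\begin{lem}\label{lem:pendulum}
Let $t_0\in[0,T_*/4]$, and let a probe satisfy $|x(t_0-h)|,|x(t_0)|\leq\beta\leq1$. Then the mean $\bar\nu$ of its frequency on $I(t_0)$ satisfies $|N\bar\nu-\dot\Theta(t_0)|\lesssim h^{-1}$, and
\begin{equation}\label{eq:step}
 x(t_0+h)=2\cosh(\lambda)\,x(t_0)-x(t_0-h)+O(\beta^2+N^{-1/12}).
\end{equation}
\end{lem}

\begin{proof}
Let $X(s)=x(t_0+hs)$ and $\sigma_0=h(N\bar\nu-\dot\Theta(t_0))$. By \eqref{eq:approbe}, $\|\dot X-\sigma_0\|_{L^2(-3,3)}\lesssim1$. The mean of $\dot X$ on $[-1,0]$ is at most $2$ in modulus. Hence $|\sigma_0|\lesssim1$, which is the first claim.

\textit{Step 1. The pendulum equation.} We show that
\begin{equation}\label{eq:pend}
 \ddot X=G(X)+\cR,\qquad \Big|\int\cR\,\gamma\,ds\Big|\lesssim N^{-1/12}\|\gamma\|_{H^1}\quad\text{for all }\gamma\in H^1_0(-1,1).
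\end{equation}
We have $\ddot X=1+h^2N\dot\nu$, and we insert \eqref{eq:eff} on the interval $I(t_0)$. For any part $\cR_1$ of $\cR$,
\begin{equation}\label{eq:test}
 \Big|\int\cR_1\gamma\,ds\Big|\lesssim\int|\widehat{\chi\cR_1}|\,|\hat\gamma|\,d\xi,\qquad \int_{|\xi|\geq L}|\hat\gamma|\,d\xi\lesssim\jb{L}^{-1/2}\|\gamma\|_{H^1}\quad(L\geq0).
\end{equation}
The term $h^2NE$ has norm at most $C_\delta\Delta^{1/4}$ in $L^1(ds)$, so it is negligible.

Consider next the term with indices $(m,n)$ that comes from the $j$-th shell. After multiplication by $\chi(s)$, its Fourier transform in $s$ is bounded, according to \eqref{eq:oscapp}, by a multiple of
\begin{equation*}
 hN\mu\,|n|^{-1/24}\sup|c_{mn}|\approx N^{4/3}|n|^{-1/24}\sup|c_{mn}|.
\end{equation*}
We sum over the $N$ shells and use Lemma \ref{lem:coef}\,(iii). The terms with $m\neq jn$ contribute
\begin{equation*}
 \lesssim\sum_{n\geq1}Nn\sqrt\Delta\;n^{-2-1/24}\lesssim N\sqrt\Delta.
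\end{equation*}
The terms with $m=jn$ and $|n|\geq2$ contribute $\lesssim\sum_{n\geq2}\min\{N^{-1},n^{-2}\}\lesssim N^{-1/2}$. Both bounds are acceptable in \eqref{eq:pend}.

There remain the terms $(m,n)=(j,1)$ and their complex conjugates. We split them using $\chi(\sigma/B)$ and $1-\chi(\sigma/B)$. As a function of $s$, the phase $q'-jq$ has mean slope $\sigma-\omega_j\sigma_0=\sigma+O(1)$. By \eqref{eq:osc}, the parts with $1-\chi(\sigma/B)$, summed over $j$, have a Fourier transform that is $O(1)$ for all $\xi$ and $O(B^{-1/2})$ for $|\xi|\leq B/4$. By \eqref{eq:test} they contribute $O(B^{-1/2})=O(N^{-1/12})$.

In the parts with $\chi(\sigma/B)$ we use
\begin{equation*}
 \pi_1c_{j1}=-ik_j+O(N^{-10/3}),\qquad \big|jq-q'-(\omega_jx-\psi(t,z'))\big|\leq C_\delta\mu.
\end{equation*}
By \eqref{eq:sigma}, their sum is
\begin{equation*}
 2hN\mu\sum_j\operatorname{Re}\big(-ik_je^{i\omega_jX}W_j\big)+O(B/N).
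\end{equation*}
By Lemma \ref{lem:wave} this equals $G(X)-1$, up to an error of size $O(N^{-1/6})$ in $L^1(-2,2)$. This proves \eqref{eq:pend}.

\textit{Step 2. Linearization.} Let $U$ solve $\ddot U=\cR$ with $U(\pm1)=0$. The Green function of this problem is bounded in $H^1_0(-1,1)$, so $|U|\lesssim N^{-1/12}$ by \eqref{eq:pend}. The function $Y=X-U$ satisfies
\begin{equation*}
 \ddot Y=G(Y)+O(N^{-1/12})\quad\text{on }[-1,1].
\end{equation*}
Comparing $Y$ with its linear interpolant on $[-1,0]$, and using \eqref{eq:G}, we get
\begin{equation*}
 \sup_{[-1,0]}|Y|\leq\beta+\frac38\sup_{[-1,0]}|Y|+O(N^{-1/12}).
\end{equation*}
Hence $|Y|+|\dot Y|\lesssim\beta+N^{-1/12}$ on $[-1,0]$. By Gr\"onwall's lemma the same holds on $[-1,1]$. Therefore $\ddot Y=\lambda^2Y+O(\beta^2+N^{-1/12})$, and \eqref{eq:step} follows from Duhamel's formula.
\end{proof}

\begin{pro}\label{pro:drift}
For the datum of Lemma \ref{lem:fixed}, there is a probe with $|N\Omega(t)-\dot\Theta(t)|\leq\mu^{1/2}$ for all $t\in[0,T_*/4]$.
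\end{pro}

\begin{proof}
Choose a small absolute constant $\beta$, and then $N$ large, so that the error in \eqref{eq:step} is at most $\beta/4$. Consider the probes with
\begin{equation*}
 Q(0)=0,\qquad N\Omega(0)=1+\alpha,\qquad |\alpha|\leq\sqrt\Delta/4.
\end{equation*}
Let $k_*=\lfloor T_*/(4h)\rfloor$, and define
\begin{equation*}
 x_k:=x(kh),\qquad u_k:=x_k-e^{-\lambda}x_{k-1}.
\end{equation*}
By Proposition \ref{pro:apriori}, these are well defined and continuous in $\alpha$ for $k\leq k_*$. By \eqref{eq:close}, $|x_0|\leq\beta$. If $|u_1|,\dots,|u_k|\leq\beta/2$, then $|x_0|,\dots,|x_k|\leq\beta$ by induction, since $e^{-\lambda}<1/2$. In that case \eqref{eq:step} gives
\begin{equation}\label{eq:expand}
 |u_{k+1}-e^\lambda u_k|\leq\beta/4.
\end{equation}

We construct compact intervals $A_1\supset A_2\supset\dots\supset A_{k_*}$ of parameters such that $u_k(A_k)=[-\beta/2,\beta/2]$. By \eqref{eq:crude}, $|u_1-h\alpha|\leq C_N\Delta h$. So $u_1$ takes values on both sides of $[-\beta/2,\beta/2]$, and $A_1$ exists by continuity. Suppose that $A_k$ has been constructed. At the points of $A_k$ where $u_k=\pm\beta/2$, inequality \eqref{eq:expand} gives $\pm u_{k+1}>\beta/2$. Hence $A_k$ contains a suitable interval $A_{k+1}$.

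Take $\alpha\in A_{k_*}$. Then $|x_k|\leq\beta$ for $0\leq k\leq k_*$. Every $t\in[0,T_*/4]$ lies in $I(kh)$ for some $1\leq k\leq k_*$. The first claim of Lemma \ref{lem:pendulum} and \eqref{eq:pointwise} now give
\begin{equation*}
 |N\Omega(t)-\dot\Theta(t)|\leq N\mu^{3/5}+O(h^{-1})\leq\mu^{1/2}.\qedhere
\end{equation*}
\end{proof}

Propositions \ref{pro:apriori} and \ref{pro:drift} prove Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Fix $N$ as in Theorem \ref{thm:main} and let $\ecc_*=(1-N^{-2/3})^{1/2}$. For $L>0$, the scaling
\begin{equation*}
 f(t,r,v,\ell)\mapsto L^{-3/2}f(L^{-3/2}t,L^{-1}r,L^{1/2}v,L^{-1}\ell)
\end{equation*}
preserves \eqref{eq:rad}, the mass and all eccentricities. We may therefore assume that the given ellipse has frequency $1/N$. Then $\ell_*:=\ell_0=N^{2/3}(1-\ecc^2)\in(0,1]$.

Fix $\Delta$, and let $f_0$ and $z(t)$ be the datum and the probe of Theorem \ref{thm:main}\,(ii). By \eqref{eq:adm}, $\|f_0\|_{L^1}\leq\mu/2$ and $\|f_0\|_{L^\infty}\leq\mu^{1/100}$. Let $T=\Delta h^2/4\leq C\mu^{-2}$. Since $H=-\frac12\Omega^{2/3}$, we have
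\begin{equation*}
 |H(z(0))-H_0|\lesssim\mu^{1/2},\qquad H(z(T))\geq H_0+\tfrac1{12}N^{-2/3}\Delta-O(\mu^{1/2}).
\end{equation*}
Put $c=N^{-2/3}\Delta/48$, so that $H(z(T))\geq H_0+3c$ for small $\mu$.

It remains to give the probe some mass. Let $b\geq0$ be smooth with $b(z(0))>0$, and supported in a small neighborhood of $z(0)$ on which $H\leq H_0+c$. By Lemma \ref{lem:cauchy}, for sufficiently small $\eps>0$ the characteristic from $z(0)$ of the solution with datum $f_0+\eps b$ still has $H(T)\geq H_0+2c$. The shells have energy below $H_0$, so $H\leq H_0+c$ on the support of this datum. The support lies in a compact subset of $\cE$ that does not depend on $\mu$. For small $\eps$ the bounds in (i) hold as well.
\end{proof}

\appendix
\section{The Cauchy problem for radially symmetric data}\label{app}
The following facts are standard. We include the argument because the potential is singular at the origin.

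\begin{lem}\label{lem:cauchy}
Every $0\leq f_0\in C_c^\infty(\{r>0,\ell>0\})$ gives a unique global smooth solution of \eqref{eq:rad}, and all characteristics with $\ell>0$ are global. Among data with a common $L^\infty$ bound and a common compact support, the characteristics depend continuously on $f_0\in L^1$, uniformly on compact sets of times and initial points.
\end{lem}

\begin{proof}
By time reversal it suffices to consider $t\geq0$. Let $m_0=\|f_0\|_{L^1}$ and $\tilde H=H-m_0/r$. Along a characteristic,
\begin{equation*}
 \frac{dH}{dt}=-\frac{vM}{r^2},\qquad \frac{d\tilde H}{dt}=\frac{v(m_0-M)}{r^2}.
\end{equation*}
So $\tilde H$ does not increase while $v<0$, and $H$ does not increase while $v>0$. A maximal interval on which $v<0$ begins either at $t=0$, or at a point where $v=0$ and $\dot v\leq0$. At such a point $\ell\leq(1+m_0)r$, and hence $\tilde H<0$. Thus $\tilde H\leq\max\{\tilde H(0),0\}$ whenever $v<0$. Since $\ell>0$, this bounds $r$ from below for all time, and it bounds $|v|$ during infall. The monotonicity of $H$ then bounds $v$ during outflow.

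These bounds are uniform on compact sets of initial points. The support therefore stays away from the point mass and has bounded velocities. The classical local existence theorem and continuation criterion \cite[Theorem 1.1]{Rein}, whose proof is unaffected by a smooth external force, give a global smooth solution.

The same bounds show that $\partial_rM$ is bounded. Given two solutions, let $d(t)$ be the largest distance at time $t$ between their characteristics with the same initial point, taken over a compact set containing both supports. Then
\begin{equation*}
 \|M(t)-\tilde M(t)\|_{L^\infty}\leq\|f_0-\tilde f_0\|_{L^1}+2\|\partial_rM(t)\|_{L^\infty}\,d(t).
\end{equation*}
Gr\"onwall's lemma gives $d(t)\leq Ce^{Ct}\|f_0-\tilde f_0\|_{L^1}$.
\end{proof}

\end{document}
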